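\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\GL}{GL}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
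\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\OB}{\Omega_{\mathrm{BRST}}}
\newcommand{\red}{\mathrm{red}}

\title{A direct construction of the BFV-complex of a Jacobi bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of L\^e, Tortorella and Vitagliano: a coisotropic submanifold of a Jacobi manifold has a BFV-complex, unique up to isomorphism, which resolves its reduced algebra and controls its coisotropic deformations under Hamiltonian and Jacobi equivalence.
The BFV-bracket is given by a closed formula.
One identity of Riccati type proves both its uniqueness and its Jacobi identity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

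A Jacobi structure is a Lie bracket on the sections of a line bundle which is of first order in each entry.
The notion is due to Kirillov~\cite{Kir} and Lichnerowicz~\cite{Lich}, and it places Poisson, contact and locally conformal symplectic geometry in one framework.
In these geometries reduction is performed on coisotropic submanifolds.
The formal deformations of such a submanifold are governed by an $L_\infty$-algebra~\cite{LOTV}, which in general does not detect the actual deformations.

The BFV-complex does detect them.
It comes from the work of Batalin, Fradkin and Vilkovisky on constrained systems~\cite{BF,BV}, and it was put on a homological footing by Henneaux and Stasheff, see~\cite{HT,Sta}.
Bordemann~\cite{Bor} and Herbig~\cite{Her} constructed it for coisotropic submanifolds of symplectic and Poisson manifolds.
In the Poisson case, Sch\"atz proved its invariance and used it to describe the moduli of coisotropic sections~\cite{Sch1,Sch2,Sch3}.

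L\^e, Tortorella and Vitagliano~\cite{LTV} carried this theory over to Jacobi manifolds (see also~\cite{Tor}).
Their theorem has four parts.
\begin{enumerate}
\item A Jacobi bracket lifts to the graded line bundle of ghosts and antighosts. The lifting is canonical once a connection is chosen, and it is unique up to isomorphism (Theorems~\ref{thm:lift-ex} and~\ref{thm:lift-un} below).
\item A submanifold has a BRST charge exactly when it is coisotropic, and the charge is unique up to Hamiltonian automorphisms (Theorems~\ref{thm:charge-ex} and~\ref{thm:charge-un}).
\item Near the submanifold, the resulting BFV-complex is independent of all choices. It resolves the reduced Gerstenhaber--Jacobi algebra (Theorems~\ref{thm:inv} and~\ref{thm:res}).
\item Its geometric Maurer--Cartan (MC) elements describe the coisotropic deformations and their moduli under Hamiltonian and Jacobi equivalence (Theorems~\ref{thm:def} and~\ref{thm:mod}).
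\end{enumerate}
The proof in~\cite{LTV} uses the Schouten--Jacobi algebra of all multi-derivations of the ghost bundle, two sets of contraction data, an abstract obstruction scheme, the Homological Perturbation Lemma, and the isotopy theorem for tubular neighborhoods.

Our main result is a proof of (1)--(4), in the same generality, which needs none of these tools.
The new step concerns (1).
Contract a lifted bracket with the Liouville form of the ghosts.
The Lie derivative of the bracket along the resulting derivation is quadratic in the bracket (Lemma~\ref{lem:riccati}).
An explicit geometric series $\hJ^\nabla$ satisfies the same identity, and subtracting the two identities produces an automorphism which carries any lifting to $\hJ^\nabla$.
This proves uniqueness.
It also proves existence: on a chart there is an obvious lifting, so $\hJ^\nabla$ is locally isomorphic to a Lie bracket, and therefore is one.
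Its Jacobi identity is never computed.
For the other parts we allow the leading term of a charge to be any section transverse to zero.
A change of tubular neighborhood then becomes an instance of Hadamard's lemma, and any lift of an isotopy can be used to move MC elements.

Several ingredients are borrowed.
The series $\hJ^\nabla$ is the homogeneous version of the bracket of Rothstein~\cite{Rot} and Herbig~\cite{Her}; Herbig verifies its Jacobi identity by a computation with Schouten brackets.
Normalizing a Poisson structure by means of a one-form with Euler-like image is the method of Bursztyn, Lima and Meinrenken~\cite{BLM} for the theorem of Frejlich and M\u{a}rcu\c{t}~\cite{FM}; see~\cite{Schn} for Jacobi structures.
Our contraction is related to the homotopy operators of~\cite{Sch1,LTV}.
The inductions in Section~\ref{sec:charges} are the classical ones~\cite{HT,Sta}, and Lemma~\ref{lem:sections} is a variant of~\cite[Lemma~C.1]{LTV}.
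No result of~\cite{LTV} is used.

The paper is organized as follows.
Section~\ref{sec:prelim} fixes the notation.
Sections~\ref{sec:lift}, \ref{sec:charges}, \ref{sec:bfv} and~\ref{sec:def} prove parts (1), (2), (3) and~(4), respectively.
Section~\ref{sec:Linf} is a supplement on which nothing else depends.
It proves the comparison with the $L_\infty$-algebra, whose proof is omitted in~\cite{LTV}, and for this it quotes the homotopy transfer theorem.
We do not revisit the side result of~\cite{LTV} on Chevalley--Eilenberg cohomology, nor the example given there.

\section{Jacobi bundles and coisotropic submanifolds}\label{sec:prelim}

Repeated indices are summed. Paths are smooth and parametrized by $t\in[0,1]$.

\subsection{Jacobi bundles as homogeneous Poisson algebras}\label{sec:homog}

Let $J=\{-,-\}_J$ be a Jacobi structure on a line bundle $L\to M$.
Put
\[
\cB:=\bigoplus_{w\in\mathbb Z}\Gamma(L^{\otimes w}),
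\]
and call $w$ the \emph{weight}.
On a chart with coordinates $x^1,\dots,x^n$ and a frame $\mu$ of $L$, the elements of $\cB$ are Laurent polynomials in $\mu$ with smooth coefficients.
We write $(z^i)=(x^1,\dots,x^n,\mu)$ and $\partial_i=\partial/\partial z^i$.
These are coordinates on $L^*\smallsetminus0$.
The module $DL$ of derivations of $L$ is the module of weight $0$ derivations of $\cB$.

It is well known that Jacobi structures on $L$ are the restrictions of Poisson brackets of weight $-1$ on $\cB$, see e.g.~\cite{BGG}.
Indeed, a first order bi-differential operator on $\Gamma(L)$ and a bi-derivation of $\cB$ of weight $-1$ are both freely determined, on a chart, by their values on pairs of the sections $\mu,x^j\mu$.
The Jacobiator is a tri-derivation, so it vanishes if it vanishes on these sections.
We denote the Poisson bracket by $J$ as well, and put $J^{ij}:=\{z^i,z^j\}_J$.

\subsection{Coisotropic submanifolds and their reduction}\label{sec:cois}

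Let $S\subset M$ be a closed submanifold, with normal bundle $\pi:NS\to S$, and let $\ell:=L|_S$.
Let $\cI_S\subset\cB$ be the ideal of elements vanishing on $S$.
Locally it is generated by sections $e_A$ of $L$ whose differentials form a frame of $N^*S\otimes\ell$.
The submanifold is \emph{coisotropic} if $\cI_S\cap\Gamma(L)$ is a Lie subalgebra.
By the Leibniz rule, this means that locally
\[
\{e_A,e_B\}_J=\kappa_{AB}^Ce_C
\]
for some functions $\kappa_{AB}^C$.
In this case $(N^*S\otimes\ell,\ell)$ is a Jacobi algebroid~\cite[Section~3]{LOTV}.
Let $c^A$ be the dual frame of $NS\otimes\ell^*$.
The de Rham differential of this algebroid acts on the algebra $\cA(S):=\bigoplus_w\Gamma(\wedge(NS\otimes\ell^*)\otimes\ell^{\otimes w})$ as the derivation given by
\begin{equation}\label{eq:dR}
d_{dR}(f|_S)=c^A\{e_A,f\}_J|_S\quad(f\in\cB),\qquad d_{dR}\,c^C=-\tfrac12\kappa^C_{AB}|_S\,c^Ac^B.
\end{equation}
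The weight $1$ part of $\cA(S)$ is denoted by $\fg(S)$.
By~\eqref{eq:dR}, the degree $0$ cohomology of $\cA(S)$ is the Poisson algebra
\[
\cB_\red:=\{f\in\cB:\{\cI_S,f\}_J\subset\cI_S\}/\cI_S.
\]
Its parts of weight $0$ and $1$ form the \emph{reduced Gerstenhaber--Jacobi algebra} of $S$.

A \emph{fat tubular neighborhood} of $S$ is a tubular neighborhood $NS\to M$ together with an identification of $L$ over it with $\pi^*\ell$, equal to the identity along $S$.
It gives the \emph{local model}
\[
M=NS,\qquad L=\pi^*\ell,\qquad E:=\pi^*NS.
\]
Let $\Omega_E$ be the tautological section of $E$.
For $s\in\Gamma(NS)$, the section $\Omega_E[s]:=\Omega_E-\pi^*s$ is transverse to zero and has zero locus $\im s$.

\section{Liftings of a Jacobi structure}\label{sec:lift}

\subsection{The setting}\label{sec:setting}

Let $E\to M$ be any vector bundle, of rank $r$.
Define a graded manifold $\hM$ and a graded line bundle $\hL\to\hM$ by
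\[
C^\infty(\hM)=\Gamma\big(\wedge(E\otimes L^*)\otimes\wedge E^*\big),\qquad
\cL:=\Gamma(\hL)=C^\infty(\hM)\otimes_{C^\infty(M)}\Gamma(L).
\]
Then $\cL$ is the weight $1$ part of $\cP:=C^\infty(\hM)\otimes_{C^\infty(M)}\cB$.
Locally, $\cP$ is freely generated over $\cB$ by odd variables: a frame $c^A$ of $E\otimes L^*$ (the \emph{ghosts}, of weight $0$) and the dual frame $b_A$ of $E^*\otimes L$ (the \emph{antighosts}, of weight $1$).
A monomial with $p$ ghosts and $q$ antighosts has \emph{bi-degree} $(p,q)$ and \emph{degree} $p-q$.
Superscripts on $\cP$ and $\cL$ refer to the degree.
Let $\cF^q\subset\cP$ be the ideal of elements of antighost degree at least $q$, so that $\cF^{r+1}=0$.

Graded Jacobi structures on $\hL$ are the same as graded Poisson brackets of degree $0$ and weight $-1$ on $\cP$.
The argument is that of Section~\ref{sec:homog}, with $c^A\mu$ and $b_A$ added to the list of sections.
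The \emph{tautological} structure $G$ is the $\cB$-bilinear one with
\[
G(c^A,b_B)=G(b_B,c^A)=\delta^A_B,\qquad G(c^A,c^B)=G(b_A,b_B)=0.
\]

All bi-derivations of $\cP$ will have degree $0$ and weight $-1$, but they need not be skew-symmetric.
A derivation or bi-derivation has \emph{level} $k$ if it shifts the bi-degree by $(k,k)$.
Evaluation on generators shows that a bi-derivation is a sum of components of levels $-1,0,\dots,r$.

\begin{definition}[{\cite{LTV}}]
A \emph{lifting} of $J$ is a graded Jacobi structure $\hJ=\{-,-\}$ on $\hL$ whose level $-1$ component is $G$ and whose level $0$ component restricts to $J$ on $\cB$.
\end{definition}

For every lifting we have $\{\cF^p,\cF^q\}\subset\cF^{p+q-1}$.
Since $G$ vanishes when one entry is in $\cB$, the projection $\cP^0\to\cB$ onto bi-degree $(0,0)$ is a Poisson morphism.

\begin{example}\label{ex:product}
On a chart with a frame $c^A$, the algebra $\cP$ is the tensor product of the Poisson algebras $(\cB,J)$ and $(\wedge[c,b],G)$.
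Hence the \emph{product bracket} $G(f,g)+(\partial_if)J^{ij}(\partial_jg)$ is a lifting over the chart.
\end{example}

We identify a degree $0$ automorphism $\phi$ of $\hL$ with its pull-back action on $\cP$.
It preserves each $\cF^q$, because $\cF^q$ is the $q$-th power of the ideal generated by the elements of negative degree.
We call $\phi$ \emph{unipotent} if $(\phi-\id)\cF^q\subset\cF^{q+1}$ for all $q$.
For a bi-derivation $D$, and a derivation $Y$ of degree and weight $0$, put
\begin{align*}
(\phi\cdot D)(f,g)&:=\phi D(\phi^{-1}f,\phi^{-1}g),\\
[Y,D](f,g)&:=YD(f,g)-D(Yf,g)-D(f,Yg).
\end{align*}
If $Y$ has positive level, then $\exp Y$ is a unipotent automorphism and
\[
\exp Y\cdot D=D+[Y,D]+\tfrac12[Y,[Y,D]]+\cdots.
\]
Unipotent automorphisms carry liftings of $J$ to liftings of $J$.

\subsection{Existence and uniqueness of liftings: statements}

Fix a $DL$-connection $\nabla$ in $E$; for instance, an ordinary connection composed with the symbol map $DL\to\mathfrak X(M)$.
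It extends each element of $DL$, and by $\cB$-linearity each $\partial_i$, to a derivation of $\cP$ of level $0$ which preserves $G$.
Call $\nabla_i$ the extension of $\partial_i$, and put
\[
a_i:=-b_A\nabla_ic^A,\qquad R_{ij}:=-b_A[\nabla_i,\nabla_j]c^A.
\]
These elements have bi-degree $(1,1)$.
The $R_{ij}$ are the components of the curvature, and they do not depend on the frame.
We have
\begin{gather}
\nabla_i=\partial_i+G(a_i,-),\label{eq:nabla}\\
R_{ij}=\nabla_ib_A\,\nabla_jc^A-\nabla_jb_A\,\nabla_ic^A+\nabla_ia_j-\nabla_ja_i.\label{eq:curv}
\end{gather}
The first formula is checked on generators, and the second follows by differentiating the definition of $a_i$.

The matrices $\bJ=(J^{ij})$ and $\bR=(R_{ij})$ are skew-symmetric with even entries, and the entries of $\bR$ lie in $\cF^1$.
Hence
\[
\bH=(H^{ij}):=\bJ-\bJ\bR\bJ+\bJ\bR\bJ\bR\bJ-\cdots
\]
is a finite sum of skew-symmetric matrices.
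All the ingredients transform as tensors, so
\begin{equation}\label{eq:formula}
\hJ^\nabla:=G+H,\qquad H(f,g):=(\nabla_if)\,H^{ij}\,(\nabla_jg),
\end{equation}
is a globally defined, graded skew-symmetric bi-derivation.
Its level $-1$ component is $G$, and its level $0$ component restricts to $J$ on $\cB$.

\begin{theorem}[Existence]\label{thm:lift-ex}
For every $DL$-connection $\nabla$ in $E$, the bracket $\hJ^\nabla$ is a lifting of $J$.
If $\nabla$ is flat, then $\hJ^\nabla$ is the sum of $G$ and the horizontal lift of $J$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:lift-un}
For every lifting $\hJ$ of $J$ there is a unipotent automorphism $\phi$ with $\phi\cdot\hJ=\hJ^\nabla$.
If $\hJ$ depends smoothly on a parameter, so does $\phi$.
In particular, any two liftings of $J$ are related by a unipotent automorphism.
\end{theorem}

Both theorems rest on one lemma, which we establish first.

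\subsection{A Riccati identity}

For a bi-derivation $D$, put
\[
(h_1D)(f,g):=(\nabla_if)\,D(z^i,g),\qquad (h_2D)(f,g):=D(f,z^i)\,\nabla_ig.
\]
The operators $h_1,h_2$ are globally defined commuting projections, and
\begin{equation}\label{eq:h1h2}
(h_1h_2D)(f,g)=(\nabla_if)\,D(z^i,z^j)\,(\nabla_jg).
\end{equation}
The contraction of $D$ with the \emph{Liouville form} $b_A\,dc^A+a_i\,dz^i$ is the derivation
\[
\theta(D):=b_AD(c^A,-)+a_iD(z^i,-)=b_A\,(D-h_1D)(c^A,-).
\]
It is globally defined, because $D-h_1D$ is $\cB$-linear in its first entry.
It has degree and weight $0$, and $\theta$ raises the level by one.
The derivation $\cE:=\theta(G)=b_A\,\partial/\partial b_A$ counts antighosts.
Hence $[\cE,D]=kD$ if $D$ has level $k$.

On a chart, we also define the product
\begin{equation}\label{eq:star}
\begin{split}
(D\star D')(f,g):={}&D(f,b_A)D'(c^A,g)+D(f,c^A)D'(b_A,g)\\
&+D(f,a_i)D'(z^i,g)-D(f,z^i)D'(a_i,g).
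\end{split}
\end{equation}
If $D$ and $D'$ have levels $k$ and $k'$, then $D\star D'$ has level $k+k'+1$.
The chain rule in the two entries reads
\begin{align*}
D(f,g)&=(\partial_if)D(z^i,g)+G(f,b_A)D(c^A,g)+G(f,c^A)D(b_A,g)\\
&=D(f,z^i)\,\partial_ig+D(f,b_A)G(c^A,g)+D(f,c^A)G(b_A,g).
\end{align*}
Together with~\eqref{eq:nabla}, it gives
\begin{equation}\label{eq:Gstar}
G\star D=D-h_1D,\qquad D\star G=D-h_2D.
\end{equation}

\begin{lemma}\label{lem:riccati}
The identity
\begin{equation}\label{eq:riccati}
[\theta(\Pi),\Pi]+\Pi\star\Pi=0
\end{equation}
holds if $\Pi$ is a lifting, and also if $\Pi=\hJ^\nabla$.
\end{lemma}

\begin{proof}
Let $\Pi=\{-,-\}$ be a lifting, and let $Y=u\{v,-\}$ with $|u|+|v|=0$.
The Jacobi identity and the Leibniz rule give
\begin{align*}
Y\{f,g\}&=u\{\{v,f\},g\}+(-1)^{|u||f|}u\{f,\{v,g\}\},\\
\{Yf,g\}&=u\{\{v,f\},g\}-(-1)^{|u|}\{f,v\}\{u,g\},\\
\{f,Yg\}&=(-1)^{|u||f|}u\{f,\{v,g\}\}+\{f,u\}\{v,g\}.
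\end{align*}
Hence $[Y,\Pi](f,g)=(-1)^{|u|}\{f,v\}\{u,g\}-\{f,u\}\{v,g\}$.
Summing over $(u,v)=(b_A,c^A)$ and $(u,v)=(a_i,z^i)$ yields~\eqref{eq:riccati}.

Now let $\Pi=G+H$.
We have $h_1G=0$ and $h_1H=h_2H=H$.
Therefore $\theta(\Pi)=\cE$ and, by~\eqref{eq:Gstar}, $\Pi\star\Pi=G+H\star H$.
By~\eqref{eq:star} and~\eqref{eq:curv}, $H\star H$ has the same form as $H$, with matrix $\bH\bR\bH$ in place of $\bH$.
Since $[\cE,G]=-G$, it remains to check that $\cE(\bH)=-\bH\bR\bH$.
Both sides equal $\sum_k(-1)^kk\,\bJ(\bR\bJ)^k$.
\end{proof}

\subsection{Existence and uniqueness of liftings: proofs}

We begin with uniqueness. The proof does not assume that $\hJ^\nabla$ satisfies the Jacobi identity.

\begin{proof}[Proof of Theorem~\ref{thm:lift-un}]
Let $\Pi$ be a lifting which agrees with $\hJ^\nabla$ in levels less than $k$, where $k\geq0$.
Let $D$ be the level $k$ component of $\Pi-\hJ^\nabla$.
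Subtract the identities~\eqref{eq:riccati} for $\Pi$ and $\hJ^\nabla$, and take the level $k$ component.
The result is
\[
[\theta(D),G]+[\cE,D]+G\star D+D\star G=0.
\]
With $h:=h_1+h_2$, and by~\eqref{eq:Gstar}, this says
\begin{equation}\label{eq:key}
[\theta(D),G]=-(k+2-h)D.
\end{equation}
Evaluating on $(z^i,z^j)$ gives $kD(z^i,z^j)=0$.
If $k=0$, then $D(z^i,z^j)=J^{ij}-J^{ij}=0$ as well.
So in all cases~\eqref{eq:h1h2} gives
\[
h(h-1)D=2h_1h_2D=0.
\]

The derivation $\theta(D)$ has level $k+1$.
Thus, for $m>0$, the lifting $\exp(\theta(D)/m)\cdot\Pi$ still agrees with $\hJ^\nabla$ in levels less than $k$.
By~\eqref{eq:key}, its difference from $\hJ^\nabla$ in level $k$ is $D-\frac1m(k+2-h)D$.
Perform this step with $m=k+1$, and then repeat it on the new lifting with $m=k+2$.
The difference becomes successively
\[
\frac{(h-1)D}{k+1}\qquad\text{and}\qquad\frac{h(h-1)D}{(k+1)(k+2)}=0.
\]
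Doing this for $k=0,\dots,r$ carries $\hJ$ to $\hJ^\nabla$.
The automorphism obtained is a product of $2r+2$ explicit exponentials, so it is unipotent and smooth in any parameter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift-ex}]
Only the Jacobi identity remains to be proved, and it is a local condition.
On a chart, apply Theorem~\ref{thm:lift-un} to the product bracket of Example~\ref{ex:product}.
It shows that $\hJ^\nabla$ is isomorphic there to a Lie bracket.
If $\nabla$ is flat, then $\bR=0$ and $\bH=\bJ$.
\end{proof}

\section{BRST charges}\label{sec:charges}

\subsection{Existence and uniqueness of charges: statements}

Fix a lifting $\hJ=\{-,-\}$.
The \emph{leading term} of an element of $\cL^1$ is its component of bi-degree $(1,0)$, which is a section of $E$.
We call $e\in\Gamma(E)$ \emph{regular} if it is transverse to the zero section.
Its zero locus $Z$ is then a closed submanifold, and the derivative of $e$ identifies $NZ$ with $E|_Z$.
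Writing $e=e_Ac^A$, we recover the notation of Section~\ref{sec:cois}.

\begin{definition}
Let $e$ be regular.
An \emph{$e$-charge} is an element $\Omega\in\cL^1$ with leading term $e$ and $\{\Omega,\Omega\}=0$.
In the local model, an $\Omega_E[s]$-charge is called an \emph{$s$-BRST charge}.
\end{definition}

A \emph{Jacobi path} is a path $\Phi_t$ of automorphisms preserving the bracket, with $\Phi_0=\id$.
It is \emph{Hamiltonian}, generated by a path $\lambda_t\in\cL^0$, if $\dot\Phi_t=\{\lambda_t,-\}\circ\Phi_t$.
The same terms apply to $(L,J)$.
If $\Phi_t$ and $\Psi_t$ are generated by $\lambda_t$ and $\nu_t$, then $\Phi_t\Psi_t$ and $\Phi_t^{-1}$ are generated by $\lambda_t+\Phi_t\nu_t$ and $-\Phi_t^{-1}\lambda_t$.
So the endpoints of the paths generated by elements of $\cL^0\cap\cF^n$ form a group, denoted by $\Ham_{\geq n}$.

\begin{theorem}[Existence]\label{thm:charge-ex}
An $e$-charge exists if and only if the zero locus $Z$ of $e$ is coisotropic.
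\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:charge-un}
The $e$-charges, if there are any, form one orbit of $\Ham_{\geq2}$.
\end{theorem}

\subsection{The Koszul differential}

Let $\wp:\cP\to\cA(Z)$ be the map which restricts to $Z$ and sets the antighosts to zero.
Let $\delta:=G(e,-)=e_A\,\partial/\partial b_A$, so that $\wp\delta=0$.
For every $\Omega\in\cL^1$ with leading term $e$,
\begin{equation}\label{eq:leading}
\{\Omega,f\}\equiv\delta f\mod\cF^q\qquad(f\in\cF^q).
\end{equation}

\begin{lemma}\label{lem:koszul}
Let $e$ be regular.
\begin{enumerate}
\item If a section $e'$ of a vector bundle $E'$ vanishes on $Z$, then $e'=Te$ for a vector bundle morphism $T:E\to E'$.
\item If $f\in\cP$ has bi-degree $(p,q)$ and $\delta f=\wp f=0$, then $f=\delta g$ for some $g$ of bi-degree $(p,q+1)$ and of the same weight.
\end{enumerate}
\end{lemma}

\begin{proof}
Both equations are $C^\infty(M)$-linear in the unknown, so by a partition of unity it is enough to solve them locally.
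Near a point outside $Z$ some $e_A$, say $e_1$, is invertible.
Then (1) is clear, and $g=e_1^{-1}b_1f$ solves (2).
Near a point of $Z$, the functions $e_A/\mu$ are part of a coordinate system on a box.
By Hadamard's lemma they generate the vanishing ideal of $Z$, which gives (1), and they form a regular sequence.
Statement (2) is the exactness of the augmented Koszul complex of this sequence.
\end{proof}

\subsection{Existence and uniqueness of charges: proofs}

\begin{proof}[Proof of Theorem~\ref{thm:charge-ex}]
Let $\Omega\in\cL^1$ have leading term $e$.
By~\eqref{eq:leading} and the Leibniz rule,
\[
\wp\{\Omega,\Omega\}=\wp\{e,e\}=c^Ac^B\{e_A,e_B\}_J|_Z.
\]
This vanishes if and only if $Z$ is coisotropic, so the condition is necessary.

Assume that it holds, and that $\{\Omega,\Omega\}\in\cF^q$; we start from $\Omega=e$ and $q=0$.
Let $\rho$ be the component of $\{\Omega,\Omega\}$ of antighost degree $q$.
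Then $\wp\rho=0$, and $\{\Omega,\{\Omega,\Omega\}\}=0$ gives $\delta\rho=0$.
By Lemma~\ref{lem:koszul}, $\rho=-2\delta u$ with $u\in\cL^1\cap\cF^{q+1}$.
Now~\eqref{eq:leading} gives $\{\Omega+u,\Omega+u\}\in\cF^{q+1}$.
After $r+1$ steps we have an $e$-charge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:charge-un}]
The group $\Ham_{\geq2}$ preserves leading terms, since $\{\cF^2,-\}$ takes values in $\cF^1$.
Let $\Omega$ and $\Omega+u$ be $e$-charges, with $u\in\cF^q$ and $q\geq1$.
From $2\{\Omega,u\}+\{u,u\}=0$ we see that the component of $u$ of antighost degree $q$ is $\delta$-closed.
So it equals $\delta\lambda$, with $\lambda\in\cL^0\cap\cF^{q+1}$.
Then $\exp\{\lambda,-\}$ belongs to $\Ham_{\geq2}$, and it maps $\Omega+u$ to an $e$-charge congruent to $\Omega+u-\delta\lambda\equiv\Omega$ modulo $\cF^{q+1}$.
We conclude by induction on $q$.
\end{proof}

\section{The BFV-complex}\label{sec:bfv}

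Let $S$ be coisotropic, and pass to the local model given by a fat tubular neighborhood.
By Theorems~\ref{thm:lift-ex} and~\ref{thm:charge-ex} there exist a lifting $\hJ=\{-,-\}$ and a $0$-BRST charge $\OB$.

\begin{definition}
The differential graded Lie algebra $(\cL,\{-,-\},Q)$, with $Q:=\{\OB,-\}$, is a \emph{BFV-complex} of $S$.
\end{definition}

\subsection{Independence of the choices}

\begin{theorem}\label{thm:inv}
Consider two BFV-complexes of $S$, built from any fat tubular neighborhoods, liftings and charges.
Over suitable neighborhoods of $S$ there is an isomorphism between their graded Jacobi bundles which maps one charge to the other.
If the fat tubular neighborhoods coincide, the isomorphism exists over all of $NS$.
\end{theorem}

\begin{proof}
Transport both sets of data to $M$.
Over a neighborhood of $S$ we get two vector bundles $E,E'$, with regular sections $e,e'$ whose zero locus is $S$.
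By Lemma~\ref{lem:koszul}(1), $e'=Te$ for a morphism $T:E\to E'$.
Along $S$, the derivatives of $e$ and $e'$ are isomorphisms from $NS$ to $E|_S$ and $E'|_S$, and they are intertwined by $T$.
So $T$ is invertible on a neighborhood of $S$, where we use it to identify $(E,e)$ with $(E',e')$.
If the fat tubular neighborhoods coincide, we take $T=\id$.

We now have two liftings of $J$ to the same graded line bundle, each with an $e$-charge.
Theorem~\ref{thm:lift-un} identifies the liftings without changing leading terms.
Theorem~\ref{thm:charge-un} then identifies the charges.
\end{proof}

\subsection{The BFV-complex and reduction}

\begin{theorem}\label{thm:res}
The map $\wp:(\cP,Q)\to(\cA(S),d_{dR})$ is a quasi-isomorphism of differential graded algebras.
In particular, $H^\bullet(\cL,Q)\simeq H^\bullet(\fg(S),d_{dR})$.
In degree $0$, $\wp$ induces an isomorphism of Poisson algebras $H^0(\cP,Q)\simeq\cB_\red$.
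Thus the BFV-complex resolves the reduced Gerstenhaber--Jacobi algebra of $S$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:koszul} and~\eqref{eq:leading}, $\ker\wp=\cF^1+\delta\cF^1=\cF^1+Q\cF^1$, which is a subcomplex.
Let $f\in\cF^q\cap\ker\wp$ be a cocycle.
Its component of antighost degree $q$ is killed by $\delta$ and $\wp$, so it equals $\delta g$ with $g\in\cF^{q+1}$.
Then $f-Qg\in\cF^{q+1}$.
By induction,
\begin{equation}\label{eq:acyclic}
\text{every cocycle in }\ker\wp\text{ lies in }Q\cF^1.
\end{equation}
So $\ker\wp$ is acyclic, and $\wp$ is a quasi-isomorphism onto $\cA(S)$ with the induced differential.

We compute this differential on a chart.
Unipotent automorphisms change neither $\wp$ nor leading terms, so by Theorem~\ref{thm:lift-un} we may assume that $\hJ$ is the product bracket.
Write $\OB\equiv e_Ac^A-\frac12\kappa^C_{AB}c^Ac^Bb_C$ modulo $\cF^2$, with $\kappa^C_{AB}$ skew in $A,B$.
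Modulo $\cF^1$, the equation $\{\OB,\OB\}=0$ says that $\{e_A,e_B\}_J=\kappa^C_{AB}e_C$, and
\[
Qf\equiv c^A\{e_A,f\}_J\quad(f\in\cB),\qquad Qc^C\equiv-\tfrac12\kappa^C_{AB}c^Ac^B.
\]
This is~\eqref{eq:dR}.
The last assertion follows because, in degree $0$, $\wp$ is the Poisson morphism $\cP^0\to\cB$ followed by restriction to $S$.
\end{proof}

\subsection{The BFV-complex and the \texorpdfstring{$L_\infty$}{L-infinity}-algebra}\label{sec:Linf}

We recall the $L_\infty$-structure $\{\fm_k\}$ on $\fg(S)$ from~\cite[Section~3.3]{LOTV}.
It is determined by $\fm(\sigma):=\sum_k\fm_k(\sigma,\dots,\sigma)/k!$, where $\sigma$ is an element of total degree $1$ with coefficients in an arbitrary finite-dimensional nilpotent graded commutative algebra.

Choose the frames $\mu$ and $c^A$ to be pulled back from $S$, and write $\Omega_E=e_Ac^A$.
As coordinates $z^i$ we now use $(v^\alpha,e_A)$, where the $v^\alpha$ consist of $\mu$ and coordinates on $S$.
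Multi-derivations of $L$ are homogeneous multivector fields on $L^*\smallsetminus0$.
We write them as polynomials in odd variables $(p_i)=(p_\alpha,c^A)$, which stand for $\partial/\partial v^\alpha$ and $\partial/\partial e_A$.
Thus $J=\frac12J^{ij}p_ip_j$.
An element $\sigma=\sigma(v,c)$ of $\fg(S)$ can be viewed both as a multi-derivation and as an element of $\cL$.
Let $P$ be the map which sets $e_A=p_\alpha=0$.
The $\fm_k$ are the higher derived brackets~\cite{Vor} defined by $\fm(\sigma)=P\exp([-,\sigma])J$, where $[-,-]$ is the Schouten bracket.

The even derivation $[-,\sigma]$ kills $v^\alpha$ and $c^A$, and maps $e_A$ and $p_\alpha$ to $-\partial\sigma/\partial c^A$ and $\partial\sigma/\partial v^\alpha$.
So its exponential is a translation.
With $\Sigma:=\Omega_E+\sigma$, we get
\begin{equation}\label{eq:m}
\fm(\sigma)=\tfrac12J^{ij}\,\partial_i\Sigma\,\partial_j\Sigma\,\big|_{e_A=-\partial\sigma/\partial c^A},
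\end{equation}
where the substitution is made by a finite Taylor expansion.

\begin{theorem}\label{thm:Linf}
There is an $L_\infty$-quasi-isomorphism from $(\fg(S),\{\fm_k\})$ to the BFV-complex.
\end{theorem}

\begin{proof}
As in the Poisson case~\cite{Sch1}, we use homotopy transfer, in the following form~\cite[Section~10.3]{LV}.
Suppose that $\cL=\fg'\oplus\cC\oplus Q\cC$, where $\fg'$ is a subcomplex and $Q$ is injective on $\cC$.
Then there are an $L_\infty$-structure $\{\fm_k'\}$ on $\fg'$ and an $L_\infty$-quasi-isomorphism $\{\psi_k\}:\fg'\to\cL$ such that $\psi_1$ is the inclusion and $\psi_k$ takes values in $\cC$ for $k\geq2$.

Let $\cC$ be a graded complement of $\ker Q$ in $\cL\cap\cF^1$.
By~\eqref{eq:acyclic}, $\cL\cap\ker\wp=\cC\oplus Q\cC$.
Hence $\cL=W\oplus Q\cC$, where $W:=\fg(S)\oplus\cC$.
The subcomplex $\fg':=\{f\in W:Qf\in W\}$ is the graph of a linear map $\fg(S)\to\cC$, and we identify it with $\fg(S)$.
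It remains to show that $\fm'=\fm$.

Put $\Theta:=\OB+\sum_k\psi_k(\sigma,\dots,\sigma)/k!$.
Since $\cC\subset\cF^1$, we have $\Theta\equiv\Sigma$ modulo $\cF^1$, and the equation for an $L_\infty$-morphism gives
\[
\tfrac12\{\Theta,\Theta\}\equiv\fm'(\sigma)\mod\cF^1.
\]
Unipotent automorphisms do not affect these congruences, so locally we may use the product bracket.
Modulo $\cF^1$, the left side is then $\frac12J^{ij}\partial_i\Sigma\,\partial_j\Sigma$ plus multiples of $\partial\Sigma/\partial c^A=e_A+\partial\sigma/\partial c^A$.
The right side does not depend on the $e_A$.
Substituting $e_A=-\partial\sigma/\partial c^A$ and using~\eqref{eq:m}, we obtain $\fm(\sigma)=\fm'(\sigma)$.
\end{proof}

\begin{corollary}
Formal coisotropic deformations of $S$ modulo Hamiltonian equivalence correspond bijectively to formal MC elements of the BFV-complex modulo gauge equivalence.
\end{corollary}

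\begin{proof}
The same statement holds for $(\fg(S),\{\fm_k\})$ by~\cite[Section~4.4]{LOTV}.
An $L_\infty$-quasi-isomorphism induces a bijection on gauge classes of formal MC elements~\cite[Section~4]{Kon}.
\end{proof}

\section{The coisotropic deformation problem}\label{sec:def}

\subsection{Deformations and their moduli: statements}

We keep the local model and fix a BFV-complex.
Let $C(L,J)$ be the set of \emph{coisotropic sections}, that is, of those $s\in\Gamma(NS)$ whose image is coisotropic.
An element $\beta\in\cL^1$ satisfies $Q\beta+\frac12\{\beta,\beta\}=0$ if and only if $\Xi:=\OB+\beta$ satisfies $\{\Xi,\Xi\}=0$.
We always represent an MC element $\beta$ by $\Xi$, and let automorphisms act on $\Xi$.
Let $\GL_0(E)$ be the group of those automorphisms of $E$ over $\id_M$ which can be joined to the identity by a path of such automorphisms.

\begin{definition}[\cite{Sch3,LTV}]
An MC element $\Xi$ is \emph{geometric} if its $\Ham_{\geq1}$-orbit contains an $s$-BRST charge for some $s\in\Gamma(NS)$.
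\end{definition}

\begin{theorem}\label{thm:def}
An MC element $\Xi$ is geometric if and only if its leading term lies in $\GL_0(E)\,\Omega_E[s]$ for some $s$.
The section $s=:s_\Xi$ is then determined by the zero locus of the leading term.
The map $\Xi\mapsto s_\Xi$ induces bijections
\[
\{\text{BRST charges}\}/\Ham_{\geq2}\;\simeq\;\{\text{geometric MC elements}\}/\Ham_{\geq1}\;\simeq\;C(L,J).
\]
\end{theorem}

\begin{remark}
In~\cite[Proposition~6.2]{LTV} the criterion is stated with the group $\Gamma(\GL_+(E))$.
The proof there uses paths starting at the identity, and we read that symbol as $\GL_0(E)$.
\end{remark}

\begin{definition}[\cite{LTV}]
Two coisotropic sections are \emph{Jacobi equivalent} if they are the ends of a path $s_t$ in $C(L,J)$ with $\im s_t=\underline F_t(\im s_0)$, where $F_t$ is a Jacobi path of $(L,J)$ covering the diffeomorphisms $\underline F_t$.
Two geometric MC elements are \emph{Jacobi equivalent} if they are the ends of a path $\Xi_t$ of geometric MC elements with $\Phi_t\Xi_t=\Xi_0$, where $\Phi_t$ is a Jacobi path of $(\hL,\hJ)$.
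\emph{Hamiltonian equivalence} is defined in the same way, with Hamiltonian paths.
\end{definition}

\begin{theorem}\label{thm:mod}
Geometric MC elements $\Xi,\Xi'$ are Hamiltonian (resp.~Jacobi) equivalent if and only if $s_\Xi,s_{\Xi'}$ are.
Hence $\Xi\mapsto s_\Xi$ induces bijections of the moduli spaces under both equivalences.
\end{theorem}

The proofs follow two lemmas on paths.

\subsection{Paths of automorphisms and of sections}

An automorphism $\Phi$ of $\hL$ preserves $\cF^1$, so it acts on $\cP^0$ and $\cL^1$ modulo $\cF^1$.
These quotients are $\cB$ and $\Gamma(E)$.
Hence $\Phi$ \emph{induces} an automorphism $F$ of $L$, and it acts on leading terms as the pull-back by an automorphism of $E$ covering $\underline F$.

\begin{lemma}\label{lem:paths}\
\begin{enumerate}
\item A Jacobi (resp.~Hamiltonian) path of $(\hL,\hJ)$ induces one of $(L,J)$, and every Jacobi (resp.~Hamiltonian) path of $(L,J)$ arises in this way.
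\item The transformations of leading terms induced by $\Ham_{\geq1}$ are exactly the elements of $\GL_0(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first half of (1) holds because $\cP^0\to\cB$ is a Poisson morphism.

Let $\lambda_t\in\cL^0$ have components $\lambda_t^k$ of bi-degree $(k,k)$, and suppose that $\lambda_t^0$ generates a path $F_t$ of $(L,J)$.
Then $\lambda_t$ generates a path of $(\hL,\hJ)$ inducing $F_t$.
Indeed, $\{\lambda_t,-\}$ has no component of level $-1$.
In each bi-degree and weight, its level $0$ component is a derivation of a vector bundle over $M$, with the same symbol as $\{\lambda^0_t,-\}_J$.
It is integrated by solving a linear ODE along the flow lines of that symbol.
The other components raise the antighost degree, so they are integrated by finitely many variations of constants.
The solution is unique, and it preserves product and bracket because $\{\lambda_t,-\}$ is a derivation of both.

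Taking $\lambda_t=\lambda_t^0$ proves the Hamiltonian case of (1).
Taking $\lambda_t^0=0$ proves (2), because $\{\lambda_t,-\}$ then acts on leading terms by $G(\lambda^1_t,-)$, which is an arbitrary path of endomorphisms of $E$.

Finally, let $F_t$ be a Jacobi path of $(L,J)$.
Lift $\underline F_t$ to $E$ by parallel transport along the curves $t\mapsto\underline F_t(x)$, using any linear connection.
Together with $F_t$, this gives automorphisms $\widetilde F_t$ of $\hL$ which preserve the bi-degree and $G$, with $\widetilde F_0=\id$.
So $\widetilde F_t\cdot\hJ$ is a path of liftings of $J$.
Theorem~\ref{thm:lift-un} gives a path of unipotent automorphisms $\phi_t$ carrying them to a fixed $\hJ^\nabla$.
Then $\phi_0^{-1}\phi_t\widetilde F_t$ is a Jacobi path of $(\hL,\hJ)$ inducing $F_t$.
\end{proof}

\begin{lemma}\label{lem:sections}
Let $s_t$ be a path in $\Gamma(NS)$, and let $e_t$ be a path of regular sections of $E$ with zero loci $\im s_t$.
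If $e_t\in\GL_0(E)\,\Omega_E[s_t]$ for $t=0$, then the same holds for all $t$.
\end{lemma}

\begin{proof}
Fiberwise translation by $s_t$ commutes with $\pi$, so it acts on $E=\pi^*NS$.
It normalizes $\GL_0(E)$ and pulls $\Omega_E[s_t]$ back to $\Omega_E$.
We may therefore assume that $s_t=0$.
Then $\dot e_t$ vanishes on $S$.
Lemma~\ref{lem:koszul}(1), applied on $M\times[0,1]$, gives a path of endomorphisms $\alpha_t$ with $\dot e_t=\alpha_te_t$.
Hence $e_t=T_te_0$, where $\dot T_t=\alpha_tT_t$ and $T_0=\id$.
\end{proof}

\subsection{Deformations and their moduli: proofs}

\begin{proof}[Proof of Theorem~\ref{thm:def}]
The criterion follows from Lemma~\ref{lem:paths}(2), and so does the fact that $s_\Xi$ is constant on $\Ham_{\geq1}$-orbits.
By Theorem~\ref{thm:charge-ex}, an $s$-BRST charge exists exactly when $s\in C(L,J)$.
By Theorem~\ref{thm:charge-un}, the $s$-BRST charges form one orbit of $\Ham_{\geq2}\subset\Ham_{\geq1}$.
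This gives both bijections.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
We treat the two equivalences together.

Let $(\Xi_t,\Phi_t)$ be an equivalence of geometric MC elements.
Put $s_t:=s_{\Xi_t}$, and let $F_t$ be the path induced by $\Phi_t$, which is of the same type by Lemma~\ref{lem:paths}(1).
The leading term of $\Xi_t$ has invertible vertical derivative at its zeros, so $s_t$ is smooth in $t$ by the implicit function theorem.
Comparing the zero loci of the leading terms in $\Phi_t\Xi_t=\Xi_0$ gives $\im s_t=\underline F_t(\im s_0)$.

Conversely, let $(s_t,F_t)$ be an equivalence from $s_\Xi$ to $s_{\Xi'}$.
By Lemma~\ref{lem:paths}(1), $F_t$ is induced by a path $\Phi_t$ of the same type.
The MC element $\Xi_t:=\Phi_t^{-1}\Xi$ has a regular leading term with zero locus $\im s_t$.
By Lemma~\ref{lem:sections} and Theorem~\ref{thm:def}, it is geometric, with $s_{\Xi_t}=s_t$.
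In particular $s_{\Xi_1}=s_{\Xi'}$.
By Theorem~\ref{thm:def} again, $\Xi_1=\Psi_1\Xi'$ for a path $\Psi_t$ generated by elements of $\cL^0\cap\cF^1$.
The elements $\Psi_t^{-1}\Xi_t$ are geometric and run from $\Xi$ to $\Xi'$.
Together with the path $\Phi_t\Psi_t$, they form the required equivalence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} I.~A.~Batalin and E.~S.~Fradkin, \emph{A generalized canonical formalism and quantization of reducible gauge theories}, Phys. Lett. B \textbf{122} (1983), 157--164.

\bibitem{BV} I.~A.~Batalin and G.~A.~Vilkovisky, \emph{Relativistic S-matrix of dynamical systems with boson and fermion constraints}, Phys. Lett. B \textbf{69} (1977), 309--312.

\bibitem{Bor} M.~Bordemann, \emph{The deformation quantization of certain super-Poisson brackets and BRST cohomology}, arXiv:math/0003218.

\bibitem{BGG} A.~J.~Bruce, K.~Grabowska and J.~Grabowski, \emph{Remarks on contact and Jacobi geometry}, SIGMA \textbf{13} (2017), 059; arXiv:1507.05405.

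\bibitem{BLM} H.~Bursztyn, H.~Lima and E.~Meinrenken, \emph{Splitting theorems for Poisson and related structures}, J. Reine Angew. Math. \textbf{754} (2019), 281--312; arXiv:1605.05386.

\bibitem{FM} P.~Frejlich and I.~M\u{a}rcu\c{t}, \emph{The normal form theorem around Poisson transversals}, Pacific J. Math. \textbf{287} (2017), 371--391; arXiv:1306.6055.

\bibitem{HT} M.~Henneaux and C.~Teitelboim, \emph{Quantization of gauge systems}, Princeton University Press, 1992.

\bibitem{Her} H.-C.~Herbig, \emph{Variations on homological reduction}, Ph.D. thesis, Frankfurt, 2006; arXiv:0708.3598.

\bibitem{Kir} A.~A.~Kirillov, \emph{Local Lie algebras}, Russian Math. Surveys \textbf{31} (1976), no.~4, 55--75.

\bibitem{Kon} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. \textbf{66} (2003), 157--216.

\bibitem{LOTV} H.~V.~L\^e, Y.-G.~Oh, A.~G.~Tortorella and L.~Vitagliano, \emph{Deformations of coisotropic submanifolds in Jacobi manifolds}, J. Symplectic Geom. \textbf{16} (2018), 1051--1116; arXiv:1410.8446.

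\bibitem{LTV} H.~V.~L\^e, A.~G.~Tortorella and L.~Vitagliano, \emph{Jacobi bundles and the BFV-complex}, arXiv:1601.04540.

\bibitem{Lich} A.~Lichnerowicz, \emph{Les vari\'et\'es de Jacobi et leurs alg\`ebres de Lie associ\'ees}, J. Math. Pures Appl. \textbf{57} (1978), 453--488.

\bibitem{LV} J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. \textbf{346}, Springer, 2012.

\bibitem{Rot} M.~Rothstein, \emph{The structure of supersymplectic supermanifolds}, Lecture Notes in Phys. \textbf{375}, Springer, 1991, 331--343.

\bibitem{Sch1} F.~Sch\"atz, \emph{BFV-complex and higher homotopy structures}, Comm. Math. Phys. \textbf{286} (2009), 399--443; arXiv:math/0611912.

\bibitem{Sch2} F.~Sch\"atz, \emph{Invariance of the BFV-complex}, Pacific J. Math. \textbf{248} (2010), 453--474; arXiv:0812.2357.

\bibitem{Sch3} F.~Sch\"atz, \emph{Moduli of coisotropic sections and the BFV-complex}, Asian J. Math. \textbf{15} (2011), 71--100; arXiv:0903.4074.

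\bibitem{Schn} J.~Schnitzer, \emph{Normal forms for Dirac--Jacobi bundles and splitting theorems for Jacobi structures}, arXiv:1901.00207.

\bibitem{Sta} J.~Stasheff, \emph{Homological reduction of constrained Poisson algebras}, J. Differential Geom. \textbf{45} (1997), 221--240.

\bibitem{Tor} A.~G.~Tortorella, \emph{Deformations of coisotropic submanifolds in Jacobi manifolds}, Ph.D. thesis, 2017; arXiv:1705.08962.

\bibitem{Vor} Th.~Voronov, \emph{Higher derived brackets and homotopy algebras}, J. Pure Appl. Algebra \textbf{202} (2005), 133--153.

\end{thebibliography}

\end{document}
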